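\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LM}{\textsc{LongestMatch}}
\newcommand{\SUB}{\mathsf{SUB}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathinner{\ldotp\ldotp}}

\title{The Approximation Ratio of LongestMatch Grammar Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\LM{} is a grammar-based compressor that keeps replacing a longest repeated subword with a new nonterminal.
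We show that its approximation ratio for the smallest grammar problem on words of length $n$ is $2^{\Theta(\sqrt{\log n})}$, however ties are broken.
This determines, up to the constant in the exponent, a ratio left open by Charikar et al.~(2005), who proved a lower bound of $\Omega(\log\log n)$ and an upper bound of $\Oh((n/\log n)^{2/3})$.
Both of our bounds rest on a relation between subword complexity and compression that Kociumaka et al.\ used to compute seeds in linear time.
\end{abstract}

\section{Introduction}

A context-free grammar that generates exactly one word is a compressed description of that word.
The \emph{size} of a grammar is the total length of its right-hand sides, and $g(w)$ denotes the smallest size of a grammar for $w$.
Computing $g(w)$ is NP-hard~\cite{Charikar}, and the grammars used in practice come from heuristics.

One of the simplest heuristics is \LM, also known as \emph{longest-first substitution}.
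It was proposed by Kieffer and Yang~\cite{KY}; see \cite{Lanctot,Nakamura} for implementations and for an application to DNA sequences.
It starts with the rule $S\to w$.
As long as the right-hand sides contain two disjoint occurrences of a word of length at least two, it takes a longest such word $v$, replaces its occurrences with a new nonterminal $X$, and adds the rule $X\to v$.

\begin{example}\label{ex:nested}
For $w=\mathtt{abcdefg\$bcdef\#cde}$, the algorithm chooses $\mathtt{bcdef}$ and then $\mathtt{cde}$. It returns
\[S\to \mathtt{a}X\mathtt{g\$}X\mathtt{\#}Y,\qquad X\to \mathtt{b}Y\mathtt{f},\qquad Y\to\mathtt{cde}.\]
Thus three nested words leave behind four short ones: $\mathtt a$, $\mathtt g$, $\mathtt b$, and $\mathtt f$.
\end{example}

The \emph{approximation ratio} of a compressor is the maximum, over all words $w$ of length $n$ and over all alphabets, of the size of its output divided by $g(w)$.

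\paragraph{Previous results.}
The study of approximation ratios of grammar compressors was started by Lehman and Shelat~\cite{LS} and Charikar et al.~\cite{Charikar}.
Algorithms designed for this purpose achieve the ratio $\Oh(\log(n/g(w)))$~\cite{Charikar,Rytter}.
Their analysis compares the output with the LZ77 parsing, and Bille et al.~\cite{Bille} recently showed that this comparison can lose a logarithmic factor.

Charikar et al.\ also analyzed the existing heuristics.
They grouped \LM, \textsc{Re-Pair}~\cite{RePair}, and \textsc{Greedy}~\cite{Greedy} into the class of \emph{global} algorithms and proved that every global algorithm has ratio $\Oh((n/\log n)^{2/3})$.
For \LM{} they proved a lower bound of $\Omega(\log\log n)$.
Bannai et al.~\cite{Revisited} later found the exact ratios of LZ78 and \textsc{Bisection} and improved the lower bound for \textsc{Re-Pair}.
Hucke and Reh~\cite{HR} analyzed the three global algorithms on unary words, where the ratio of \LM{} is constant.
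To our knowledge, neither of the two general bounds for \LM{} has been improved.
In particular, they leave open whether its ratio is logarithmic or polynomial.

\paragraph{Our result.}
We show that it is neither.
For every way of breaking ties, the approximation ratio of \LM{} is
\[\Omega\big(2^{\frac1{13}\sqrt{\log n}}\big)\qquad\text{and}\qquad \Oh\big(2^{5\sqrt{\log n}}\big).\]
Logarithms are binary, and we have not optimized the two constants.
The upper bound holds even if $g(w)$ is replaced with the smaller measure $\delta(w)$ defined in Section~\ref{sec:prelim}.
The lower bound uses an alphabet of size $2^{\Oh(\sqrt{\log n})}$; we do not prove it for a fixed alphabet.

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} restates \LM{} as a process on families of words.
Section~\ref{sec:complexity} relates this process to subword complexity, and Section~\ref{sec:upper} derives the upper bound.
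The hard inputs are built in Section~\ref{sec:hard}.
Section~\ref{sec:main} proves the lower bound from one technical lemma, whose proof is given in Section~\ref{sec:chain}.

\paragraph{Our Techniques.}
The proofs combine the following ideas.
\begin{description}
\item{\sl Subword complexity and compression:}
In the seeds algorithm of Kociumaka, Kubica, Radoszewski, Rytter, and Wale\'n~\cite{Seeds}, a seed forces the word to have few distinct subwords.
Their leftmost occurrences then fit into a small part of the word, and this drives a geometric recursion.
We borrow this scheme and its Compression Lemma, with a small grammar in the role of the seed.
It shows that, with few exceptions, \LM{} replaces a word only inside terminal fragments that are barely longer than this word (Section~\ref{sec:complexity}).
\item{\sl A slowly growing potential:}
Such a replacement multiplies the number of fragments by a constant, but the new fragments are much shorter.
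We give a fragment of length $\ell$ the weight $\ell^{\alpha}$, where $\alpha\approx 1/\sqrt{\log n}$, and balance the two effects (Section~\ref{sec:upper}).
\item{\sl Iterated nesting:}
As in the lower bound of~\cite{Charikar}, our input lists delimited subwords of one word.
We choose their endpoints so that the step from three words to four in Example~\ref{ex:nested} is repeated for $\Theta(\sqrt{\log n})$ generations.
Only the first generation is written in the input (Section~\ref{sec:hard}).
Subword complexity is used again to show that the by-products of the algorithm disturb few triples (Section~\ref{sec:chain}).
\end{description}

\section{Preliminaries}\label{sec:prelim}

The letters of a word $w$ are $w[1],\ldots,w[|w|]$.
We write $w[p\dd q]=w[p]\cdots w[q]$ and $w[p\dd q)=w[p\dd q-1]$.
A \emph{fragment} is a particular occurrence of a subword.
The set of length-$k$ subwords of $w$ is denoted by $\SUB_k(w)$, and
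\[\delta(w)=\max_{k\ge1}\ \frac{|\SUB_k(w)|}{k}\]
is the measure studied in~\cite{RRRS,KNP}.
We need one known result, called the $mk$ Lemma in~\cite{Charikar}.

\begin{fact}[\cite{Charikar}]\label{fct:mk}
If a grammar of size $m$ generates $w$, then $|\SUB_k(w)|\le mk$ for every $k\ge 1$.
Hence $1\le\delta(w)\le g(w)$ for every non-empty word $w$.
\end{fact}

A word $w$ has \emph{period} $P$ if $w[p]=w[p+P]$ whenever both letters exist.
Any $P$ consecutive positions represent all residues modulo $P$, which gives the following.

\begin{observation}\label{obs:period}
In a word with period $P$, each subword of length $\ell$ occurs in each subword of length at least $\ell+P-1$.
\end{observation}

\subsection{LongestMatch: Formal Definition and an Equivalent Process}

A \emph{repeat} of a grammar is a word of length at least two, over terminals and nonterminals, that has two disjoint occurrences in the right-hand sides.
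In one round, \LM{} chooses any longest repeat $v$.
It scans every rule from left to right, replaces each occurrence of $v$ that it meets with a new nonterminal $X$, and then adds the rule $X\to v$.
It stops when no repeat is left.
(The definition in~\cite{Charikar} chooses a longest \emph{maximal string}, which is the same thing as a longest repeat.)

A \emph{family} is a finite multiset of non-empty words, called \emph{pieces}.
A repeat of a family is a word of length at least two with two disjoint occurrences in its pieces.

\begin{definition}
A \emph{step} on a family chooses a longest repeat $v$, called the \emph{word of the step}.
Every piece $u$ that contains $v$ is factorized greedily from left to right as $u=u_0vu_1v\cdots vu_r$ and is replaced with the non-empty words among $u_0,\ldots,u_r$.
Then $v$ is added as a new piece.
We call $u$ a \emph{host}, the $r$ removed occurrences of $v$ \emph{hits}, and the words $u_j$ \emph{leftovers}.
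An \emph{execution} performs steps until no repeat is left.
\end{definition}

Every step has at least two hits, and no leftover contains $v$.
If we identify the new piece with one of the hits, then the pieces after a step are disjoint fragments of the pieces before it.
Therefore the words of consecutive steps have non-increasing lengths.

The next property is known and underlies the implementations in~\cite{Lanctot,Nakamura}.

\begin{lemma}\label{lem:pieces}
During a run of \LM{} on $w$, the maximal terminal fragments of the right-hand sides evolve as an execution that starts from $\{w\}$.
The size of the output is the total number of hits plus the total length of the final pieces.
\end{lemma}
\begin{proof}
It suffices to show by induction that no repeat contains a nonterminal.
Suppose that this holds before a round that introduces $X\to v$, and that afterwards some repeat $u$ contains a nonterminal.
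Both occurrences of $u$ lie in old rules, because $v$ is terminal.
Substituting $v$ for $X$ in $u$ gives a repeat of the previous grammar.
This repeat contains an old nonterminal or is longer than $v$, and both options are impossible.
\end{proof}

A \emph{moment} is a point of an execution at which no step is in progress.
For $\ell\ge2$, let $T(\ell)$ be the first moment at which there is no repeat of length $\ell$ or more.
The steps before $T(\ell)$ are exactly those whose words have length at least $\ell$.

\begin{lemma}[\bf Persistence Lemma]\label{lem:persist}
Suppose that a word $u$ with $|u|\ge2$ is a piece at some moment not later than $T(|u|)$.
Then $u$ is a piece at all subsequent moments up to $T(|u|)$.
At the moment $T(|u|)$ no other piece contains $u$, and from then on no piece contains $u$ as a proper subword.
\end{lemma}
\begin{proof}
A step with a word $v$ of length at least $|u|$ affects the piece $u$ only if $v=u$, and then it adds this piece again.
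A second piece containing $u$ at the moment $T(|u|)$ would make $u$ a repeat.
All later pieces are subwords of the pieces present at that moment.
\end{proof}

\section{Relation between Repeats, Compression and Subword Complexity}\label{sec:complexity}

In this section all pieces are subwords of one word $R$, and $\delta=\delta(R)$.
The first lemma is the Compression Lemma of~\cite{Seeds}, stated for all subwords up to a given length.
The argument is theirs, and we include it because it is short.

\begin{lemma}[\bf Compression Lemma]\label{lem:compr}
For $k\ge 1$, the leftmost occurrences of the subwords of $R$ of length at most $k$ cover at most $|\SUB_{2k-1}(R)|+2k-2\le 4\delta k$ positions.
\end{lemma}
\begin{proof}
Let $p$ be a covered position with $k\le p\le |R|-k+1$.
The fragment $R[p-k+1\dd p+k-1]$ contains a leftmost occurrence, so it is itself a leftmost occurrence.
Different positions $p$ thus yield different words of length $2k-1$.
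At most $2k-2$ positions lie outside the considered range.
\end{proof}

A family without long repeats cannot be much larger than this compressed form of $R$.

\begin{lemma}[\bf Excess Lemma]\label{lem:excess}
If a family has no repeat of length $k\ge2$, then
\[\sum_{u}\max(0,\,|u|-k+1)\ \le\ 16\,\delta k,\]
where the sum ranges over its pieces.
\end{lemma}
\begin{proof}
The sum counts the length-$k$ fragments of the pieces.
In each piece, divide these fragments into batches of $k$ consecutive ones (the last batch may be smaller), and color the batches alternately with two colors.
Two fragments from different batches of the same color are disjoint, so they spell different words.

A batch spans a word of length at most $2k-1$.
Move the batch to the leftmost occurrence of this word in $R$.
The fragments of one color now start at pairwise different positions of $R$: within a batch they have different offsets, and across batches they spell different words.
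By Lemma~\ref{lem:compr}, there are at most $8\delta k$ such positions.
\end{proof}

Let $0<\rho\le1$.
A hit in a step with word $v$ is \emph{$\rho$-loose} if its host is longer than $(1+\rho)|v|$, and \emph{$\rho$-tight} otherwise.
The following bound is used in both of our main proofs.
It does not depend on the number of pieces.

\begin{lemma}[\bf Tightness Lemma]\label{lem:tight}
For every $L\ge2$, the steps whose words have lengths in $(L/2,L]$ make $\Oh(\delta/\rho^2)$ $\rho$-loose hits in total.
\end{lemma}
\begin{proof}
Cover $(L/2,L]$ with $\Oh(1/\rho)$ ranges of the form $(k/(1+\rho/2),\,k]$, where $k$ is real.
Fix a range that contains the length of the word of some step, so $k\ge 2$.
Consider the family just before the first such step, and call its piece \emph{big} if it is longer than $(1+\rho/3)k$.
A big piece $u$ satisfies $|u|-k\ge\rho|u|/4$.
There is no repeat of length $\lfloor k\rfloor+1\le\frac32k$, so Lemma~\ref{lem:excess} bounds the total length of big pieces by $96\,\delta k/\rho$.

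The host of a loose hit in this range is longer than $(1+\rho)k/(1+\rho/2)\ge(1+\rho/3)k$.
The words added as new pieces in this range have length at most $k$.
Hence such a host is a big piece, or it arises from a big piece by repeatedly taking leftovers.
It follows that the loose hits are pairwise disjoint fragments of big pieces.
Each of them is longer than $\frac23k$, so there are at most $144\,\delta/\rho$ of them.
\end{proof}

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $w$ be a word of length $n$ and let $\delta=\delta(w)$.
Every run of \LM{} on $w$ returns a grammar of size $\Oh\big(\delta\cdot2^{5\sqrt{\log(n/\delta)}}\big)$.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:pieces} and apply Section~\ref{sec:complexity} with $R=w$.
A step with $r$ hits increases the number of pieces by at most $r+1\le\frac32r$.
By Lemma~\ref{lem:excess} with $k=2$, the total length of the final pieces exceeds their number by at most $32\delta$.
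It is therefore enough to bound the number of hits.
Set
\[\lambda=\max\big(6,\log(n/\delta)\big),\qquad L=2^\lambda,\qquad \alpha=\sqrt{6/\lambda},\qquad \rho=8^{-1/\alpha}.\]
Then $\rho\le\frac18$, $\rho^\alpha=\frac18$, and $L^\alpha=\rho^{-2}=2^{\sqrt{6\lambda}}$.

\paragraph{Words longer than $L$.}
A step with word $v$ and $r$ hits decreases the total length of the pieces by $(r-1)|v|\ge r|v|/2$.
Thus the steps with $|v|>L$ make at most $2n/L\le2\delta$ hits, and they leave at most $1+3\delta\le4\delta$ pieces.

\paragraph{The remaining steps.}
Consider the potential
\[\Phi=\sum_u\min(|u|,\ell)^\alpha,\]
where the sum ranges over the current pieces.
We start with $\ell=L$, so initially $\Phi\le4\delta L^\alpha$.
Before each step we lower $\ell$ to the length of its word, which does not increase $\Phi$.
Every host then has weight $\ell^\alpha$, and the step changes $\Phi$ as follows.
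\begin{itemize}
\item A host with a $\rho$-tight hit has exactly one hit and at most two leftovers, each of length at most $\rho\ell$.
It changes $\Phi$ by at most $2(\rho\ell)^\alpha-\ell^\alpha=-\frac34\ell^\alpha$.
\item A host with $r$ $\rho$-loose hits has at most $r+1$ leftovers, so it adds at most $\ell^\alpha$ per hit.
\item The new piece adds $\ell^\alpha$, which is at most $\frac12\ell^\alpha$ per hit of the step.
\end{itemize}
In total, each tight hit is charged with a decrease of $\Phi$ by at least $\frac14\ell^\alpha\ge\frac14$, and each loose hit with an increase by at most $\frac32L^\alpha$.
By Lemma~\ref{lem:tight}, there are $\Oh(\lambda\delta/\rho^2)$ loose hits.
Since $\Phi\ge0$, the number of tight hits is
\[\Oh\big(L^\alpha\cdot\lambda\delta/\rho^2\big)=\Oh\big(\delta\lambda\,2^{2\sqrt{6\lambda}}\big)=\Oh\big(\delta\,2^{5\sqrt\lambda}\big).\qedhere\]
\end{proof}

\section{Construction of Hard Families}\label{sec:hard}

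From now on $t$ is a sufficiently large integer, and
\[K=16^t,\qquad M=K^7=2^{28t},\qquad H=2^{t+3},\qquad N=2^{3t-2}.\]
We build a family $\F_t$ of $\Oh(6^t)$ pieces on which every execution makes at least $N=\frac14 8^t$ steps.

\subsection{The Ruler Word}

All pieces are subwords of the word $R$ of length $M^t-1$ in which $R[p]$ is the largest integer $r$ such that $M^r$ divides $p$.
For a \emph{level} $i\in[1\dd t]$, let
\[Q_i=M^{t+1-i}\qquad\text{and}\qquad P_i=M^{t-i},\]
so that $P_i=Q_{i+1}$ for $i<t$.
The letters greater than $t-i$ are called \emph{high} at level $i$.

\begin{observation}\label{obs:ruler}
The following holds at each level $i$.
\begin{enumerate}[(a)]
\item High letters occur exactly at the multiples of $Q_i$. If $p\equiv p'\not\equiv0\pmod{Q_i}$, then $R[p]=R[p']$.
\item Every subword of $R$ without high letters occurs in $R[1\dd Q_i)$.
This word has period $P_i$, and the letter $t-i$ occurs in it exactly at the multiples of $P_i$.
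\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:small}
The word $R$ has a grammar of size $\Oh(t^2)$ such that each subword of $R$ is generated by a sequence of $\Oh(t^2)$ symbols of this grammar.
In particular, $\delta(R)=\Oh(t^2)$.
\end{lemma}
\begin{proof}
Let $A_e=R[1\dd 2^e)$.
Since $M$ is a power of two, $A_{e+1}=A_e\,R[2^e]\,A_e$, and $R=A_{28t^2}$.
Every interval of positions is a disjoint union of $\Oh(t^2)$ intervals of the form $[a2^e\dd(a+1)2^e)$, and each of them spells one letter followed by $A_e$.
The last claim follows from Fact~\ref{fct:mk}.
\end{proof}

For $1\le r<t$ and $k\in\{1,2,4,\ldots,M/2\}$, we define the \emph{guard}
\[\eta_{r,k}=R[M^r\dd(k+1)M^r],\]
a word of length $kM^r+1<M^{r+1}$.
There are fewer than $28t^2$ guards.
Their purpose is to prevent the algorithm from cutting a periodic piece in half at a place of its own choice.

\subsection{Links and Chains}

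We first describe the intended generations of pieces as graphs on a common set of vertices.
A \emph{vertex} is a vector $x=(x_1,\ldots,x_t;h)$ with $x_s\in\{0,1,2\}$ and an integer \emph{height} $h=h(x)\in[0\dd H)$.
By convention, $x_0=x_{t+1}=0$.
The unit vectors are $e_1,\ldots,e_t,e_h$.

\begin{definition}
A \emph{link} of level $i\in[1\dd t]$ and \emph{slope} $k\in[0\dd2^{i-1})$ is a pair of vertices $(x,y)$ such that
\[y=x+e_i+ke_h\qquad\text{and}\qquad x_s-k_s\in\{0,1\}\ \text{ for }1\le s<i,\]
where $k_1,\ldots,k_{i-1}$ are the binary digits of $k$, the most significant one first.
The link is \emph{central} if $2^{i+1}\le h(x)<H-2^{i+1}$.
\end{definition}

Let $(x,y)$ be a link of level $i<t$ and slope $k$ with $x_{i+1}=0$. Note that $x_i\in\{0,1\}$. Put
\[k'=2k+x_i\qquad\text{and}\qquad d=e_{i+1}+k'e_h.\]
The three links $(x+jd,\,y+jd)$ for $j=0,1,2$ form a \emph{chain} of level $i$, provided that all their heights lie in $[0\dd H)$.
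Each link belongs to at most one chain.
The \emph{children} of the chain are the four pairs
\[(x+jd,\ x+(j+1)d)\qquad\text{and}\qquad(y+jd,\ y+(j+1)d)\qquad\text{for }j=0,1.\]
The last binary digit of $k'$ is $x_i$, and $y_i=x_i+1$.
Hence the children are links of level $i+1$ and slope $k'$.

\begin{lemma}\label{lem:parent}
For $i<t$, each central link of level $i+1$ is a child of a chain of three central links.
The number of central links of level $t$ is $8N$.
\end{lemma}
\begin{proof}
Let $(z,z+d)$ be a central link of level $i+1$, and write its slope as $k'=2k+a$ with $a\in\{0,1\}$.
Then $z_i\in\{a,a+1\}$. Define
\[x=z-z_{i+1}d-(z_i-a)(e_i+ke_h)\qquad\text{and}\qquad y=x+e_i+ke_h.\]
Since $k'<2^i$ and $k<2^{i-1}$, the heights of $x$, $x+d$, and $x+2d$ differ from $h(z)$ by less than $2^{i+1}$.
Thus the pairs $(x+jd,y+jd)$ are central links of level $i$. They form a chain, and $(z,z+d)$ is its child.

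A central link of level $t$ is given by one of $2^{t-1}$ slopes, two choices for each of $x_1,\ldots,x_t$, and one of $2^{t+2}$ heights.
The product is $2^{3t+1}=8N$.
\end{proof}

\subsection{Embedding Links in the Ruler Word}

Each vertex becomes a position of $R$, with one base-$M$ digit for each level.
For a level $i$ and a vertex $x$ of height $h$, define
\begin{align*}
\varphi_0(x)&=(-1)^{x_{i-1}}(x_i-1), & \varphi_1(x)&=\sum_{s\in[1\dd t]\setminus\{i+1\}}3^{s-1}x_s, & \varphi_2(x)&=\varphi_1(x)^2,\\
\varphi_3(x)&=x_{i+1}, & \varphi_4(x)&=h, & \varphi_5(x)&=x_ih-x_{i+1}\Big(2h+\tbinom{x_i}{2}\Big),
\end{align*}
and let the $i$th digit of $x$ be
\[\theta_i(x)=\frac M2+\frac M8\,\varphi_0(x)+\sum_{m=1}^5K^m\varphi_m(x).\]
All the values $|\varphi_m(x)|$ are smaller than $K/4$.
Hence $\theta_i(x)$ is a multiple of $K$, and
\begin{equation}\label{eq:lead}
\Big|\theta_i(x)-\frac M2-\frac M8(-1)^{x_{i-1}}(x_i-1)\Big|<\frac MK.
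\end{equation}

\begin{lemma}\label{lem:sidon}
Let $(x,y)$ be a link of a chain $C$ of level $i$, and let $x',y'$ be any vertices.
Then $\theta_i(y')-\theta_i(x')=\theta_i(y)-\theta_i(x)$ if and only if $(x',y')$ is a link of $C$.
\end{lemma}
\begin{proof}
Let $k$ be the slope of $(x,y)$, and let $k'$ and $d$ be as in the definition of $C$.
For $m=0,\ldots,5$, the differences $\varphi_m(y)-\varphi_m(x)$ are
\[(-1)^{x_{i-1}},\quad 3^{i-1},\quad 3^{i-1}\big(2\varphi_1(x)+3^{i-1}\big),\quad 0,\quad k,\quad h(x)-k'x_{i+1}+(x_i+1)k.\]
None of them changes when $d$ is added to both $x$ and $y$. This proves the ``if'' part.

Conversely, suppose that the two differences of digits are equal.
Let $\varepsilon_m=\varphi_m(y')-\varphi_m(x')-\varphi_m(y)+\varphi_m(x)$, so $|\varepsilon_m|<K$.
Since $K^6$ divides $M/8$, it divides $\sum_{m=1}^5K^m\varepsilon_m$, and therefore $\varepsilon_1=\cdots=\varepsilon_5=0$.
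From $\varepsilon_1=\varepsilon_2=0$ we get $\varphi_1(x')=\varphi_1(x)$ and $\varphi_1(y')=\varphi_1(y)$.
So $x'$ agrees with $x$, and $y'$ agrees with $y$, except possibly in coordinate $i+1$ and in height.
Next, $\varepsilon_3=\varepsilon_4=0$ gives $y'-x'=y-x$.
Finally, $\varepsilon_5=0$ gives $h(x')-k'x'_{i+1}=h(x)-k'x_{i+1}$.
Thus $x'-x$ is an integer multiple of $d$, and $(x',y')$ is a link of $C$.
\end{proof}

Define
\[\pos_i(x)=\sum_{s=i}^t\theta_s(x)M^{t-s}.\]
Then $\pos_i(x)=\pos_1(x)\bmod Q_i$, and $\pos_i(x)=\theta_i(x)P_i+\pos_{i+1}(x)$ for $i<t$.
By~\eqref{eq:lead},
\begin{equation}\label{eq:range}
Q_i/3<\pos_i(x)<3Q_i/4.
\end{equation}
The \emph{word of a link} $(x,y)$ of level $i$ is $R[p\dd q)$, where $p<q$ are the positions $\pos_i(x)$ and $\pos_i(y)$.
It contains no letter that is high at level $i$.

By Lemma~\ref{lem:sidon}, the number $b=|\theta_i(y)-\theta_i(x)|$ is the same for the three links of a chain $C$ of level $i$.
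We define the \emph{window} of $C$ as the following interval of lengths:
\[I(C)=\big[(b-1)P_i\dd(b+K/2)P_i\big].\]

\begin{lemma}[\bf Embedding Lemma]\label{lem:embed}
Let $C$ be a chain of level $i$, let $b$ be as above, and let $P=P_i$ and $Q=Q_i$.
\begin{enumerate}[(a)]
\item The window $I(C)$ lies strictly between $Q/10$ and $Q/5$. The windows of different chains of level $i$ are disjoint.
\item If $|\pos_i(y')-\pos_i(x')|\in I(C)$ for some vertices $x',y'$, then $(x',y')$ or $(y',x')$ is a link of $C$.
\item The words of the links of $C$ can be denoted by $f_1,f_2,f_3$ so that
\[(b+1)P>|f_1|>|f_2|>|f_3|>(b-1)P\]
and $f_{j+1}$ occurs exactly once in $f_j$ for $j=1,2$.
Removing these two occurrences leaves the words of the four children of $C$, each shorter than $P/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By~\eqref{eq:lead}, we have $|b-M/8|<2M/K$, which gives the first claim.
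By Lemma~\ref{lem:sidon}, different chains have different values $b$, and these values are multiples of $K$.

(b) The number $b'=|\theta_i(y')-\theta_i(x')|$ is a multiple of $K$, and $|\pos_i(y')-\pos_i(x')|$ differs from $b'P$ by less than $P$.
Hence $b'=b$, and Lemma~\ref{lem:sidon} applies.

(c) Let the links be $(x+jd,y+jd)$ for $j=0,1,2$.
The sign of $\theta_i(y+jd)-\theta_i(x+jd)$ does not depend on~$j$.
Let $\alpha_j$ be the value of $\pos_{i+1}$ at the end with the smaller digit $\theta_i$, and let $\beta_j$ be its value at the other end.
By Observation~\ref{obs:ruler}(b), the word of the $j$th link is $R[\alpha_j\dd bP+\beta_j)$, where $0<\alpha_j,\beta_j<P$.

Now apply~\eqref{eq:lead} at level $i+1$.
Coordinate $i+1$ of both ends equals $j$, and $x_i$ and $y_i$ have different parities.
Thus one of the sequences $(\alpha_j)$ and $(\beta_j)$ is increasing and the other is decreasing, with consecutive terms differing by less than $P/5$.
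So the three intervals are nested; see Figure~\ref{fig:chain}.
The parts between consecutive values $\alpha_j$ are the words of two children by definition.
The parts between consecutive values $bP+\beta_j$ are the words of the other two children, because $P$ is a period.

Finally, $f_{j+1}$ contains the letter $t-i$, so its occurrences in $f_j$ are at distances divisible by $P$.
As $|f_j|-|f_{j+1}|<P$, there is only one.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=0.55]
\foreach \x in {0,4,8,12} \draw[dotted] (\x,-0.6) -- (\x,2.6);
\draw (0,-0.6) node[below] {$0$} (4,-0.6) node[below] {$P$} (8,-0.6) node[below] {$bP$} (12,-0.6) node[below] {$(b+1)P$};
\draw (1.3,2) -- (10.7,2) (2,1) -- (10,1) (2.7,0) -- (9.3,0);
\draw[line width=2.5pt] (1.3,2) -- (2,2) (10,2) -- (10.7,2) (2,1) -- (2.7,1) (9.3,1) -- (10,1);
\draw (6,2) node[above=-1pt] {$f_1$} (6,1) node[above=-1pt] {$f_2$} (6,0) node[above=-1pt] {$f_3$};
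\end{tikzpicture}
\caption{The words of a chain, shifted by multiples of the period $P$. The thick parts are the words of its four children. Not to scale.}\label{fig:chain}
\end{figure}

The family $\F_t$ consists of all guards and of the words of all links of level $1$.
It has at most $3^tH+28t^2=\Oh(6^t)$ pieces.

\section{Main Result}\label{sec:main}

Fix any execution that starts from $\F_t$.
A link of level $i$ is \emph{present} if its word is a piece at the moment $T(Q_i)$.
All links of level $1$ are present, because $T(Q_1)$ is the initial moment.
The next lemma, proved in Section~\ref{sec:chain}, says that almost all chains behave as in Example~\ref{ex:nested}.

\begin{lemma}[\bf Chain Lemma]\label{lem:chain}
Suppose that the execution makes fewer than $N$ steps, and let $1\le i<t$.
All but $\Oh(t^2)$ chains $C$ of level $i$ have the following property.
If the three links of $C$ are present, then its four children are present, and the word of some step has its length in $I(C)$.
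\end{lemma}

\begin{lemma}\label{lem:steps}
Every execution that starts from $\F_t$ makes at least $N$ steps.
\end{lemma}
\begin{proof}
Suppose that some execution makes fewer steps.
Let $\mu_i$ be the number of central links of level $i$ that are not present, so $\mu_1=0$.
Call a chain of three central links \emph{failing} if one of its links is not present or if it is an exception in Lemma~\ref{lem:chain}.
There are at most $\mu_i+\Oh(t^2)$ failing chains of level $i$.
By Lemma~\ref{lem:parent}, each central link of level $i+1$ that is not present is a child of one of them.
Hence $\mu_{i+1}\le4\mu_i+\Oh(t^2)$, and therefore $\mu_i=\Oh(t^24^i)$.

By Lemma~\ref{lem:parent}, at least $2N$ chains of level $t-1$ consist of central links.
Only $\Oh(t^24^t)=o(N)$ of them are failing.
Each of the others has a step with a length in its window, and these windows are disjoint.
This gives at least $N$ steps, a contradiction.
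\end{proof}

\begin{theorem}[\bf Main Result]\label{thm:main}
For every way of breaking ties, the approximation ratio of \LM{} on words of length $n$ is $\Omega\big(2^{\frac1{13}\sqrt{\log n}}\big)$ and $\Oh\big(2^{5\sqrt{\log n}}\big)$.
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper} and Fact~\ref{fct:mk}.

For the lower bound, let $n$ be large, and let $t$ be the largest integer with $28t^2+3t+4\le\log n$.
Let $u_1,\ldots,u_m$ be the pieces of $\F_t$.
Since $m\le2^{3t+4}$ and $|u_j|<M^t$, we can choose $e\ge0$ so that the word
\[w=u_1\,\$_1\,u_2\,\$_2\cdots u_m\,\$_m\,\mathtt z^e\]
has length $n$.
Here $\$_1,\ldots,\$_m,\mathtt z$ are distinct new letters.
Lemma~\ref{lem:small} yields $g(w)=\Oh(mt^2+\log n)=\Oh(6^tt^2)$.

Consider a run of \LM{} on $w$ and the execution given by Lemma~\ref{lem:pieces}.
No repeat ever contains a letter $\$_j$, because this letter occurs only once.
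Split all pieces at these letters, and ignore the pieces and the steps that involve $\mathtt z$.
What remains is an execution that starts from $\F_t$.
By Lemma~\ref{lem:steps}, the output has at least $N=\frac148^t$ rules.
The ratio is thus $\Omega((4/3)^t/t^2)$.
To finish, note that $t=\sqrt{(\log n)/28}-\Oh(1)$ and $\log(4/3)/\sqrt{28}>1/13$.
\end{proof}

\section{Proof of the Chain Lemma}\label{sec:chain}

Fix an execution from $\F_t$ with fewer than $N$ steps and a level $i<t$.
We write $Q=Q_i$ and $P=P_i$, and ``high'' refers to level $i$.
A \emph{segment} is a maximal non-empty fragment of a piece that contains no high letter.
By Observation~\ref{obs:ruler}(b), all segments are subwords of one word with period $P$.

The execution creates many pieces besides the words of links, and we do not track them.
Instead, we show that the lengths of their segments avoid almost all windows.

\subsection{Segments at the Beginning of the Level}

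We first explain the role of guards.

\begin{lemma}\label{lem:square}
If $v$ is the word of a step and $|v|\ge M$, then no piece contains $vv$ just before this step.
\end{lemma}
\begin{proof}
Suppose that some piece contains $vv$, and consider an occurrence of $vv$ in $R$.
Let $r$ be the largest letter of $v$. Then $r\ge1$, because $|v|\ge M$.
This letter occurs at two positions at distance $|v|$, so $|v|=jM^r$ for an integer $j\ge1$.
The occurrence of $vv$ contains $2j$ multiples of $M^r$ and no multiple of $M^{r+1}$, so $2j<M$.

Let $k$ be the power of two with $j\le k\le2j-1$.
The fragment from the first to the $(k+1)$th of these multiples spells the guard $\eta_{r,k}$, and $|v|<|\eta_{r,k}|<2|v|$.
So a piece contains $\eta_{r,k}$ as a proper subword at the moment $T(|\eta_{r,k}|)$ or later.
This contradicts Lemma~\ref{lem:persist}, since every guard is an initial piece.
\end{proof}

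Let $Z$ be the set of the positions $\pos_i(x)$ over all vertices $x$.

\begin{lemma}[\bf Rigidity Lemma]\label{lem:rigid}
At the moment $T(Q)$, each segment is a guard or equals $R[p\dd q)$ for some $p\in Z\cup\{1\}$ and $q\in Z\cup\{Q\}$.
\end{lemma}
\begin{proof}
Call an integer \emph{admissible} if its residue modulo $Q$ belongs to $Z\cup\{0,1\}$.
Call a word \emph{anchored} if it equals $R[p\dd q)$ for some admissible $p$ and $q$.
We claim that, up to the moment $T(Q)$, each piece is anchored or is a guard $\eta_{r,k}$ with $r\le t-i$.
This is true initially, because the words of links of level $1$ and the guards with $r>t-i$ are anchored.

Consider a step with a word $v$ of length at least $Q$.
The guards with $r\le t-i$ are shorter than $Q$, so all hosts are anchored.
Place every host in $R$ so that its ends are admissible.
The word $v$ contains a high letter.
Hence all its occurrences $R[p\dd q)$ have the same residue of $p$ and the same residue of $q$ modulo $Q$.
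It suffices to show that $p$ and $q$ are admissible, for then $v$ and all leftovers are anchored.

Take two hits.
If one of them is a prefix of its host, then $p$ is admissible.
Otherwise, both are preceded by letters of their hosts.
By Lemma~\ref{lem:square}, the hits are not adjacent, so they stay disjoint when extended by these letters.
The two letters must therefore differ, as $v$ is a longest repeat.
By Observation~\ref{obs:ruler}(a), this means that $p\equiv1\pmod Q$.
Symmetrically, one of the hits is a suffix of its host or $q\equiv0\pmod Q$.
This proves the claim.

A guard with $r\le t-i$ is a single segment.
A segment of an anchored piece starts at the start of the piece or just after a high letter, and it ends at the end of the piece or just before a high letter.
It neither starts nor ends with a high letter.
After a shift by a multiple of $Q$, it has the required form.
\end{proof}

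\subsection{Segments Created during the Level}

In this subsection we consider only the steps whose words $v$ satisfy $Q/10\le|v|<Q$, that is, the period from $T(Q)$ to $T(\lceil Q/10\rceil)$.
The terms ``loose'' and ``tight'' refer to $\rho=\frac1{10}$.
A segment is \emph{long} if its length is at least $Q/10$.

A word is called a \emph{source} if it is one of the following:
\begin{enumerate}[(1)]
\item a segment at the moment $T(Q)$ that is not a guard;
\item a guard;
\item a segment of a leftover that is adjacent to a loose hit in its host;
\item a segment of the word of a step that has a loose hit.
\end{enumerate}
In (3), it is the segment that must be adjacent to the hit, so each loose hit yields at most two such sources.
A word shorter than $Q$ contains at most one high letter, so it has at most two segments.
By Lemmas~\ref{lem:tight} and~\ref{lem:small}, there are $\Oh(t^2)$ loose hits in the period.
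Hence there are $\Oh(t^2)$ sources of types (2)--(4).

\begin{lemma}[\bf Drift Lemma]\label{lem:drift}
At each moment of the period, every long segment $s$ is a source, or it is the word of an earlier step and a subword of a source of length at most $|s|+NP$.
\end{lemma}
\begin{proof}
We prove by induction on $j$ that, after $j$ steps of the period, the claim holds with $jP$ in place of $NP$.
This is enough because $j<N$.
The case $j=0$ is clear.

Consider the next step and its word $v$.
The leftovers of tight hits have length at most $|v|/10<Q/10$, so they contain no long segment.
Each segment of any other leftover was a segment before the step or is a source of type~(3).
It remains to consider the segments of the new piece $v$.
If the step has a loose hit, they are sources of type~(4).
Otherwise, every host has just one hit, and we can take two hits in different hosts.

Suppose that $v$ contains no high letter.
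The two hits lie in segments $s_1$ and $s_2$, say with $|s_1|\le|s_2|$.
By Observation~\ref{obs:period}, the prefix of $s_1$ of length $|s_1|-P+1$ occurs in $s_2$.
As $v$ is a longest repeat, $|v|>|s_1|-P$.
So $v$ is a subword of the long segment $s_1$ and is shorter than it by less than $P$.
The claim for $v$ follows from the claim for $s_1$.

Now suppose that $v=v'cv''$, where $c$ is a high letter.
If both hits were preceded in their hosts by letters that are not high, then these letters would be equal by Observation~\ref{obs:ruler}(a), and there would be a longer repeat.
Thus $v'$ is empty or is a whole segment of one of the hosts.
The same holds for $v''$.
The claim for these words follows from the induction hypothesis.
\end{proof}

\subsection{Processing a Chain}

Call a chain $C$ of level $i$ \emph{spoiled} if the length of some source of type (2), (3), or (4) belongs to $I(C)$.
The windows are disjoint, so $\Oh(t^2)$ chains are spoiled.
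They are the exceptions in Lemma~\ref{lem:chain}.

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $C$ be a chain that is not spoiled and whose three links are present.
Let $b$ and $f_1,f_2,f_3$ be as in Lemma~\ref{lem:embed}.
By Lemma~\ref{lem:persist}, each $f_j$ is a piece from $T(Q)$ to $T(|f_j|)$.

\paragraph{Segments with lengths in the window.}
A source with its length in $I(C)$ has type~(1), so it equals $R[p\dd q)$ as in Lemma~\ref{lem:rigid}.
If $p=1$ or $q=Q$, then it is longer than $Q/5$ by~\eqref{eq:range}, which contradicts Lemma~\ref{lem:embed}(a).
Hence $p,q\in Z$, and the source is one of $f_1,f_2,f_3$ by Lemma~\ref{lem:embed}(b).
Since $N+2\le K/2$, Lemma~\ref{lem:drift} gives the following at each moment of the period.
\begin{itemize}
\item[$(*)$] Every segment $s$ with $|f_3|\le|s|\le(b+2)P$ is one of $f_1,f_2,f_3$, or it is the word of an earlier step and a subword of $f_1$.
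\end{itemize}

\paragraph{Clean moments.}
For $j\in\{1,2\}$, call a moment \emph{$j$-clean} if $f_j$ and $f_{j+1}$ are pieces and each segment other than that one piece $f_j$ is shorter than $f_{j+1}$ or equal to $f_{j+1}$.
We claim that a $j$-clean moment is followed by a step with word $f_{j+1}$ in which the piece $f_j$ is a host, and that the moment just before this step is still $j$-clean.

At a $j$-clean moment, $f_{j+1}$ is a repeat.
So there is a next step, and its word $v$ satisfies $|v|\ge|f_{j+1}|$.
Suppose first that the piece $f_j$ is not a host.
Then $v\ne f_{j+1}$, the pieces $f_j$ and $f_{j+1}$ are untouched, and all new segments are subwords of segments of other pieces.
Hence the next moment is $j$-clean as well.
The execution is finite, so eventually $f_j$ is a host.
In that step, $v$ has no high letter, and $f_j$ has only one hit because $|f_j|<2|f_{j+1}|$.
Another hit lies in another segment, so $v=f_{j+1}$.
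This proves the claim.

\paragraph{The two steps.}
Consider the moment $T(|f_1|)$.
By Lemma~\ref{lem:persist}, no piece other than $f_1$ itself contains $f_1$.
By Observation~\ref{obs:period}, there is thus no segment longer than $(b+2)P$.
The words of all earlier steps have length at least $|f_1|$.
So, by $(*)$, each segment of length at least $|f_2|$ equals $f_1$ or $f_2$.
Therefore this moment is $1$-clean, and it is followed by a step with word $f_2$ and host $f_1$.
By Lemma~\ref{lem:embed}(c), this step creates the words of two children of $C$.

Just after this step, the new piece $f_2$ is the only segment of length at least $|f_2|$.
Indeed, no leftover contains $f_2$, and the leftovers of $f_1$ are shorter than $P$.
The words of all steps so far have length at least $|f_2|$.
So, by $(*)$, each other segment of length at least $|f_3|$ equals $f_3$.
This moment is therefore $2$-clean, and it is followed by a step with word $f_3$ and host $f_2$.
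That step creates the words of the other two children.

Both steps have their lengths in $I(C)$, and they precede $T(P)=T(Q_{i+1})$.
The words of the children are shorter than $P$, so they are still pieces at the moment $T(Q_{i+1})$.
Hence all four children are present.
\end{proof}

\end{document}
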